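\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\newtheorem{cor}[twr]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[twr]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\re}{Re}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lat}{\lambda^{\mathrm{lat}}}

\begin{document}

\title{Banach lattices with the maximal projection constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximal absolute projection constant of a space with a $1$-unconditional basis in infinitely many dimensions, over both $\R$ and $\C$. Let $n=q^2+q+1$, where $q$ is sufficiently large and, in the real case, even. We prove that every such space of dimension $n$ satisfies $\lambda(X)\le q+\frac{1}{q+1}\E|\eps_1+\ldots+\eps_{q+1}|$, where the $\eps_i$ are independent random unimodular scalars. The bound is attained if and only if a projective plane of order $q$ exists, and we characterize all spaces attaining it. In every dimension we obtain $\lambda(X)\le\sqrt n-\frac12+\kappa n^{-1/4}+O(n^{-1/2})$ with an explicit $\kappa$, and all three terms are optimal.
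\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a finite-dimensional normed space over $\K=\R$ or $\K=\C$. Its \emph{absolute projection constant} $\lambda(X)$ is the least number such that every normed space containing $X$ isometrically admits a projection onto $X$ of norm at most $\lambda(X)$. We write $\lambda_\K(n)$ for the largest value of $\lambda(X)$ in dimension $n$. The problem of computing it goes back to Gr\"unbaum \cite{grunbaum}. Kadec and Snobar \cite{kadecsnobar} proved that $\lambda_\K(n)\le\sqrt n$, and K\"onig \cite{konig} showed that this is asymptotically sharp.

Gr\"unbaum's conjecture $\lambda_\R(2)=\frac43$ was proved by Chalmers and Lewicki \cite{chalmerslewicki}. All other known values come from the estimates
\begin{equation}\label{general}
\lambda_\R(n)\le\frac{2+(n-1)\sqrt{n+2}}{n+1},\qquad \lambda_\C(n)\le\frac{1+(n-1)\sqrt{n+1}}{n}.
\end{equation}
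They were stated by K\"onig and Tomczak-Jaegermann \cite{kt1} and proved by Der\k{e}gowska and Lewandowska \cite{dl1}, who used an idea of Bukh and Cox \cite{bukhcox}. Kobos \cite{kobos} showed that equality holds exactly when $\K^n$ contains an equiangular tight frame (ETF) of the maximal cardinality, and he described all extremal spaces in that case. Over $\C$ the existence of such frames is Zauner's conjecture, a proof of which has recently been announced by Radchenko and Wheeler (see the account in \cite{varadarajan}). Over $\R$ they are known only for $n=2,3,7,23$. In the remaining real dimensions the maximum is attained by a polyhedral space \cite{kmmp}, but its value is unknown. Conjectured values for $n=4,5,6,8$ are discussed in \cite{dffl,dl2}.

In this paper we study the problem for Banach lattices. A basis of $X$ is \emph{$1$-unconditional} if multiplying the coordinates of a vector by unimodular scalars does not change its norm. A finite-dimensional space with such a basis will be called a \emph{lattice}. By compactness, $\lambda(X)$ attains a maximum over all $n$-dimensional lattices, and we denote it by $\lat_\K(n)$.

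Three of the four known real values are attained by lattices. Indeed, the maximal ETFs in $\R^2$, $\R^3$ and $\R^7$ can be placed so that their lines are permuted by all changes of signs of the coordinates. By contrast, K\"onig, Sch\"utt and Tomczak-Jaegermann \cite{kst} showed that a $1$-symmetric basis forces $\lambda(X)\le c\sqrt n$ with some $c<1$ in large dimensions. To our knowledge, no upper bound for lattices substantially better than \eqref{general} was available, and no exact value was known for them in a dimension where \eqref{general} is not attained by a lattice.

Let $\eps_1,\eps_2,\ldots$ be independent and uniformly distributed on the unimodular scalars of $\K$. For $c\in\K^n$ and $j\ge1$ put
$$\psi(c)=\E\Big|\sum_{i=1}^n\eps_ic_i\Big|,\qquad \psi_j=\E|\eps_1+\ldots+\eps_j|,$$
and let $\kappa_\R=\sqrt{2/\pi}$ and $\kappa_\C=\sqrt\pi/2$. The right-hand sides in \eqref{general} equal $\sqrt n-O(n^{-1/2})$. Our first result says that a lattice always loses a constant, and it identifies that constant and the next term.

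\begin{twr}\label{twrasym}
For every $n\ge1$ we have
$$\lat_\K(n)\le\sqrt n-\frac12+\kappa_\K n^{-1/4}+O(n^{-1/2}).$$
If $n=q^2+q+1$ for a prime power $q$, then the two sides agree up to $O(n^{-1/2})$.
\end{twr}

Recall that a \emph{projective plane of order} $q\ge2$ is a family of $(q+1)$-element subsets, called lines, of a set of $n=q^2+q+1$ points, such that any two points lie on exactly one line and any two lines meet in exactly one point. There are then $n$ lines, and $q+1$ of them pass through each point. A plane exists whenever $q$ is a prime power. Define
$$\Lambda_\K(q)=q+\frac{\psi_{q+1}}{q+1}.$$
For even $q$ we have $\Lambda_\R(q)=q+2^{-q}\binom{q}{q/2}$. Our main result shows that projective planes play the role for lattices that maximal ETFs play for arbitrary spaces.

\begin{twr}\label{twrmain}
There is an absolute constant $q_0$ with the following property. Let $q\ge q_0$ be an integer, assumed even if $\K=\R$, and let $X$ be a lattice over $\K$ of dimension $n=q^2+q+1$. Then
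$$\lambda(X)\le\Lambda_\K(q).$$
Equality holds if and only if there are a projective plane $\mathcal L$ of order $q$ on $\{1,\ldots,n\}$ and a $1$-unconditional basis of $X$ in whose coordinates
\begin{equation}\label{sandwich}
\max_{L\in\mathcal L}\sum_{i\in L}|x_i|\ \le\ \|x\|_X\ \le\ \frac1{\Lambda_\K(q)}\sum_{L\in\mathcal L}\E\Big|\sum_{i\in L}\eps_ix_i\Big|\qquad\text{for all }x\in X.
\end{equation}
\end{twr}

The left-hand side of \eqref{sandwich} never exceeds the right-hand side (Lemma \ref{lemlower}), so every plane gives extremal lattices.

\begin{cor}\label{corplanes}
For $q$ as in Theorem \ref{twrmain}, a projective plane of order $q$ exists if and only if $\lat_\K(q^2+q+1)=\Lambda_\K(q)$. In particular, this equality holds over $\C$ for all large prime powers $q$, and over $\R$ for all large powers of two.
\end{cor}

The formula also holds for $q=2$, since $\Lambda_\R(2)=\frac52=\lambda_\R(7)$. The Bruck--Ryser theorem \cite{bruckryser} gives infinitely many even $q$ with no plane, and for these the inequality is strict. The parity assumption cannot be dropped, as Remark \ref{remodd} shows.

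Three limitations should be stated. The constant $q_0$ obtained from our proof is very large. For odd $q$ in the real case we determine the maximum only up to $O(1/q)$. Finally, we do not obtain a new value of the unrestricted constant $\lambda_\R(n)$.

The new part of both theorems is the upper bound, together with its equality case. We claim no novelty for the examples. Finite geometries were used to produce large projection constants by K\"onig \cite{konig}, our frames are close relatives of the Steiner ETFs \cite{steiner}, and to our recollection lattices with $\lambda(X)\sim\sqrt n$ already appear in the work of K\"onig and Tomczak-Jaegermann. The use of trace duality follows \cite{kt1,kt2}, and \eqref{sandwich} is modelled on the characterization in \cite{kobos}.

The proof combines two lower bounds for a second moment. One is a rank inequality of the type used in \cite{bukhcox,dl1}. The other is the counting argument behind Fisher's inequality for designs. The first is efficient for vectors with few large coordinates and the second for vectors with many small ones, and a suitable weight makes their average efficient for all vectors. A third inequality penalizes vectors that are far from indicators of sets. It leaves enough room to compute the last term exactly.

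Section \ref{secsums} contains two estimates for $\psi$, and Section \ref{secbound} proves the main inequality. The theorems are deduced in Section \ref{secchar}. Section \ref{secuniq} treats uniqueness and planes of odd order.

Throughout, $\|\cdot\|$ is the Euclidean norm, $\one_L$ is the indicator vector of a set $L$, products of vectors are taken coordinatewise, and $t_+=\max\{t,0\}$. All constants implied by $O(\cdot)$ are absolute.

\section{Estimates for random sums}\label{secsums}

The function $\psi$ is a $1$-unconditional, permutation invariant norm, and $\max_i|c_i|\le\psi(c)\le\|c\|$. The mean central limit theorem (see \cite{goldstein}) states that a sum of independent, identically distributed, centered, bounded real variables stays within a bounded $L_1$-Wasserstein distance of the Gaussian variable with the same variance. In the complex case, rotation invariance gives $\psi_j=\frac\pi2\E|\re(\eps_1+\ldots+\eps_j)|$. Hence, over both fields,
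\begin{equation}\label{clt}
\psi_j=\kappa_\K\sqrt j+O(1).
\end{equation}

\begin{lem}\label{lemslack}
Let $c\in\R_+^n$ and put
$$z_i=c_i^2,\qquad Z=\sum_iz_i,\qquad Y=\sum_{i\ne j}z_iz_j,\qquad S=\frac{1+Z}2-\psi(c).$$
Then
\begin{align}
(Z-1)^2+Y&\le50(1+Z)S,\label{slack1}\\
\sum_iz_i\min\{1,(z_i-1)^2\}&\le2000\,S.\label{slack2}
\end{align}
\end{lem}

\begin{proof}
Let $t=\sum_i\eps_ic_i$ and $f=|t|^2-1$. Then $2S=\E(|t|-1)^2$. Moreover, $\E f^2$ equals $(Z-1)^2+2Y$ in the real case and $(Z-1)^2+Y$ in the complex case.

In the complex case we write each $\eps_i$ as the product of a random sign and an independent random phase, and we condition on the phases. In both cases $f$ is then a real polynomial of degree at most two in independent signs. Bonami's inequality \cite[Section 9.1]{odonnell} gives $\|f\|_{L_4}\le3\|f\|_{L_2}$, and so $\|f\|_{L_2}\le3\|f\|_{L_{4/3}}$ by H\"older's inequality. Since $f=(|t|-1)(|t|+1)$ and $\|t\|_{L_4}\le3^{1/4}\sqrt Z$, another application of H\"older's inequality yields
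$$\|f\|_{L_2}^2\le9\,(1+3^{1/4}\sqrt Z)^2\,\big\||t|-1\big\|_{L_2}^2\le25(1+Z)\big\||t|-1\big\|_{L_2}^2.$$
Averaging over the phases gives \eqref{slack1}.

If $Z\ge4$, then $S\ge\frac12(\sqrt Z-1)^2\ge Z/8$, and \eqref{slack2} follows. If $Z\le4$, then by \eqref{slack1}
$$\sum_iz_i(z_i-1)^2\le2Z(Z-1)^2+2\sum_iz_i(Z-z_i)^2\le2Z\big((Z-1)^2+Y\big)\le2000\,S.\qedhere$$
\end{proof}

The next lemma is the only place where parity matters.

\begin{lem}\label{lemlocal}
Let $k\ge3$ be an integer, assumed odd if $\K=\R$. There are numbers $\gamma_k$, tending to $0$ as $k\to\infty$, such that
$$\psi(c)\le\psi_k+\gamma_k\|c-\one_L\|^2$$
whenever $|L|=k$, $c\in\R_+^n$ and $\sum_ic_i\le k$.
\end{lem}

\begin{proof}
Let $\xi=\sum_{i\in L}\eps_i$ and $\gamma_k=\E|\xi|^{-1}$. In the real case $|\xi|\ge1$ and $|\xi|\to\infty$ in probability, so $\gamma_k\to0$. In the complex case we use the Bessel function $J_0$. We have $\E J_0(r|\xi|)=J_0(r)^k$ and
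$$\int_0^\infty e^{-sr}J_0(r|\xi|)\,dr=(s^2+|\xi|^2)^{-1/2}\qquad\text{for }s>0.$$
Taking expectations and letting $s\to0$ gives $\gamma_k\le\int_0^\infty|J_0(r)|^k\,dr$. This tends to $0$ by dominated convergence, since $|J_0|^3$ is integrable and $|J_0(r)|<1$ for $r>0$.

Put $\delta=c-\one_L$ and $\omega=\sum_i\eps_i\delta_i$. Almost surely,
$$|\xi+\omega|\le\frac{|\xi+\omega|^2+|\xi|^2}{2|\xi|}=|\xi|+\frac{\re(\bar\xi\omega)}{|\xi|}+\frac{|\omega|^2}{2|\xi|}.$$
By symmetry, the middle term has expectation $\frac{\psi_k}k\sum_{i\in L}\delta_i$, which is at most $0$.

The expectation of $|\omega|^2/|\xi|$ is a positive semidefinite quadratic form in $\delta$. Its matrix is block diagonal, and the block outside $L$ is $\gamma_k\id$. The block on $L$ is permutation invariant and has trace $k\gamma_k$. Its eigenvalue on $\one_L$ is $\psi_k/k\le k^{-1/2}\le1/\psi_k\le\gamma_k$. Its other eigenvalue has multiplicity $k-1$, so it is at most $k\gamma_k/(k-1)\le2\gamma_k$. Therefore the last term has expectation at most $\gamma_k\|\delta\|^2$.
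\end{proof}

\section{The main inequality and its equality conditions}\label{secbound}

Given $n\ge2$, let $k>1$ be the real number with
$$n=k^2-k+1.$$
Put $\Sigma=\{u\in\R_+^n:\sum_iu_i=k\}$. For $u,v\in\Sigma$ define
$$Z=\langle u,v\rangle,\qquad \Psi=\psi\big(\sqrt{u_1v_1},\ldots,\sqrt{u_nv_n}\big).$$
We treat two cases at once:
\begin{itemize}
\item the \emph{general case}, in which $\beta=\psi_{\lceil k\rceil}+C_0$ and $\theta=1$;
\item the \emph{exact case}, in which $k$ is an integer, odd if $\K=\R$, and $\beta=\psi_k$ and $\theta=0$.
\end{itemize}
Here $C_0$ is a positive absolute constant, to be chosen in Lemma \ref{lempoint}.

\begin{twr}\label{twrbound}
There are absolute constants $C_0$ and $k_0$ such that the following holds in both cases. If $k\ge k_0$ and $u,v$ are independent random vectors in $\Sigma$ with the same distribution $\nu$, then
\begin{equation}\label{mainineq}
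\E\Psi\le\frac{k(k-1)+\beta}{k^2}\,\E Z.
\end{equation}
In the exact case, equality implies that $\nu$ is the uniform distribution on the vectors $\one_L$, where $L$ runs over the lines of a projective plane of order $k-1$.
\end{twr}

We take $k_0\ge\max\{C_0^2,2000\}$. Then $1\le\beta\le3\sqrt k$, and the number
$$\sigma=\frac{k+1}2-\beta$$
lies in $[k/4,k/2]$. No implied constant below depends on $C_0$.

Let $h(t)=\frac{t-1}{t+1}$ for $t\ge0$. We use two functions of a single vector,
$$p(u)=\frac12\Big(1+\frac{\|u\|^2}k\Big),\qquad \Delta(u)=\sum_iu_ih(u_i)^2.$$
Note that $\Delta(u)=0$ exactly when $u$ is the indicator of a set. We also use the following functions of a pair:
\begin{gather*}
S=\frac{1+Z}2-\Psi,\qquad Y=\sum_{i\ne j}u_iu_jv_iv_j,\\
Q=\frac{(Z-1)^2}{2(k-1)^2}+\frac Y{2k(k-1)},\qquad W=\sum_iu_iv_i\big(h(u_i)+h(v_i)\big)^2.
\end{gather*}
We first bound the averages of $Q$ and $W$ from below. Then we show that $S$ dominates a combination of them pointwise.

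\begin{lem}\label{lemaverage}
Let $u,v$ be as in Theorem \ref{twrbound}, and put $m_i=\E u_i$ and
$$V=\sum_i\Big(m_i-\frac kn\Big)^2=\E Z-\frac{k^2}n.$$
Then, for every continuous $g:\Sigma\to[0,\infty)$,
\begin{align}
\E\big[g(u)g(v)Q\big]&\ge\frac1n\big(\E[g(u)p(u)]\big)^2,\label{avQ}\\
\E W+2V&\ge\frac kn\,\E\Delta(u).\label{avW}
\end{align}
Equality in \eqref{avQ} implies that the numbers $\E[g(u)u_iu_j]$, $i\ne j$, are all equal.
\end{lem}

\begin{proof}
The matrix $M=\E[g(u)uu^{\top}]$ is positive semidefinite. Let $B=\id-k^{-2}J$, where $J$ is the all-ones matrix, so that $Z-1=u^\top Bv$. The matrix $M^{1/2}BM^{1/2}$ is symmetric of order $n$. Hence
$$\E\big[g(u)g(v)(Z-1)^2\big]=\tr(BMBM)\ge\frac{(\tr BM)^2}n=\frac{\big(\E[g(u)(\|u\|^2-1)]\big)^2}n.$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{fisher}
\E\big[g(u)g(v)Y\big]=\sum_{i\ne j}M_{ij}^2\ge\frac{\big(\E[g(u)(k^2-\|u\|^2)]\big)^2}{n(n-1)}.
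\end{equation}
Set
$$a=\frac{\E[g(u)(\|u\|^2-1)]}{k-1},\qquad b=\frac{\E[g(u)(k^2-\|u\|^2)]}{k(k-1)}.$$
Since $n-1=k(k-1)$, the left-hand side of \eqref{avQ} is at least $(a^2+b^2)/(2n)$. Also $a+b=2\E[g(u)p(u)]$, which proves \eqref{avQ}. Equality forces equality in \eqref{fisher}, and then the off-diagonal entries of $M$ coincide.

For \eqref{avW}, let $d_i=\E[u_ih(u_i)^2]$, so that $0\le d_i\le m_i$. By independence,
$$\E W=2\sum_im_id_i+2\sum_i\big(\E[u_ih(u_i)]\big)^2\ge2\sum_im_id_i.$$
Write $\bar m=k/n$. If $m_i\ge\bar m/2$, then $2m_id_i\ge\bar md_i$. Otherwise $2(m_i-\bar m)^2\ge\bar m^2/2\ge\bar md_i$. Summing over $i$ gives \eqref{avW}.
\end{proof}

From now on $\eta=1/16000$. The next lemma says that a vector with bounded $\Delta$ is close to an indicator. In the exact case the errors are linear in $\Delta$, because both $k$ and the cardinality of a set are integers.

\begin{lem}\label{lemround}
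Let $u\in\Sigma$ and $\Delta=\Delta(u)\le2/\eta$. Then $\max_iu_i=O(1)$ and
$$\big|\|u\|^2-k\big|=O\big(\min\{\sqrt k,\ k\Delta+\theta\}\big).$$
Moreover, there is a set $L$ with $|L|=\lceil k\rceil$ and $\|u-\one_L\|^2=O(k\Delta+\theta)$.
\end{lem}

\begin{proof}
If $u_i\ge3$, then $h(u_i)\ge\frac12$ and so $u_i\le4\Delta$. This proves the first claim.

Let $A=\{i:u_i\ge\frac12\}$ and $j=|A|$, so that $j\le2k$. For $i\notin A$ we have $h(u_i)^2\ge\frac19$. For $i\in A$ we have $(u_i-1)^2\le9u_i^2h(u_i)^2$. Consequently
$$\sum_{i\notin A}u_i=O(\Delta),\qquad\sum_{i\in A}(u_i-1)^2=O(\Delta),\qquad\|u-\one_A\|^2=O(\Delta).$$
Since $k-j=\sum_{i\in A}(u_i-1)+\sum_{i\notin A}u_i$ and $\Delta=O(1)$, the Cauchy--Schwarz inequality gives $(k-j)^2=O(k\Delta)$. In particular $|k-j|=O(\sqrt k)$.

Every real $t$ satisfies $|t|\le t^2+1$, and every integer $t$ satisfies $|t|\le t^2$. Thus
$$|k-j|\le(k-j)^2+\theta=O(k\Delta+\theta).$$
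The second claim now follows from
$$\|u\|^2-k=\|u-\one_A\|^2+\sum_{i\in A}(u_i-1)-\sum_{i\notin A}u_i=k-j+O(\Delta).$$
Finally, we obtain $L$ from $A$ by adding or removing at most $|k-j|+\theta$ elements.
\end{proof}

We now fix the weight
$$g(u)=\frac{\big(1-\frac\eta2\Delta(u)\big)_+}{p(u)},$$
which takes values in $[0,2]$.

\begin{lem}\label{lempoint}
The constants $C_0$ and $k_0$ can be chosen so that, for $k\ge k_0$ and all $u,v\in\Sigma$,
\begin{equation}\label{pointwise}
S\ge\sigma g(u)g(v)Q+\eta W.
\end{equation}
In the exact case, if $u$ and $v$ are indicators and equality holds, then $Z=1$ or $u=v$.
\end{lem}

\begin{proof}
Let $c_i=\sqrt{u_iv_i}$ and $z_i=u_iv_i$, so that $Z,Y,S$ are the quantities of Lemma \ref{lemslack}. We have
$$|h(u_i)+h(v_i)|=\frac{2|z_i-1|}{(u_i+1)(v_i+1)}\le2\min\{1,|z_i-1|\}.$$
Hence $\eta W\le S/2$ by \eqref{slack2}. This settles the case $g(u)g(v)=0$, which does not occur for indicators.

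Next, \eqref{slack1} gives
$$\sigma g(u)g(v)Q\le\frac k{(k-1)^2}\big((Z-1)^2+Y\big)\le\frac{100(1+Z)}k\,S.$$
If $Z\le k/500$, this is at most $S/4$, so \eqref{pointwise} holds. Equality then forces $S=0$, and thus $Z=1$.

It remains to consider the case in which $Z>k/500$ and $\Delta(u),\Delta(v)<2/\eta$. Put
$$D=\Delta(u)+\Delta(v),\qquad R=\|u-v\|^2,\qquad T=R+kD,$$
and
$$s=\frac{\|u\|^2}k,\qquad s'=\frac{\|v\|^2}k,\qquad\bar s=\frac{s+s'}2,\qquad\zeta=\frac Zk=\bar s-\frac R{2k}.$$
For large $k$, Lemma \ref{lemround} gives $\frac12\le\bar s\le2$. Hence $\frac1{500}\le\zeta\le2$ and $R\le4k$. The same lemma gives
\begin{equation}\label{errors}
|\zeta-1|=O\Big(\frac{T+\theta}k\Big),\qquad|(s-1)(s'-1)|=O\Big(\frac{T+\theta}{k^{3/2}}\Big).
\end{equation}
We estimate the terms of \eqref{pointwise} in turn.

Since $p(u)p(v)=\bar s+\frac14(s-1)(s'-1)$, we have
$$\frac\zeta{p(u)p(v)}\le1-\frac R{4k}+O\Big(\frac{T+\theta}{k^{3/2}}\Big).$$
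The inequality $(1-a)(1-b)\le1-\frac{a+b}2$ holds for $a,b\in[0,1]$. Applying it twice, we get
\begin{equation}\label{weight}
\zeta g(u)g(v)\le1-\frac{\eta T}{8k}+O\Big(\frac{T+\theta}{k^{3/2}}\Big).
\end{equation}

The Cauchy--Schwarz inequality gives $\sum_ic_i\le k$. H\"older's inequality then gives $\sum_iz_i^2\ge Z^3/k^2$. Therefore
$$\frac Y{k(k-1)}\le\zeta^2\Big(1+\frac{1-\zeta}{k-1}\Big),\qquad\text{while}\qquad\frac{Z-1}{k-1}=\zeta+\frac{\zeta-1}{k-1}.$$
Thus $Q\le\zeta^2+O(|\zeta-1|/k)$. We combine this with \eqref{errors}, \eqref{weight} and $\sigma\zeta\ge k/2000$ to obtain
$$\sigma g(u)g(v)Q\le\sigma\zeta-\eta^2T+O\Big(\frac{T+\theta}{\sqrt k}\Big).$$

Since the coordinates of $u$ and $v$ are bounded,
$$W\le2\sum_iu_iv_i\big(h(u_i)^2+h(v_i)^2\big)=O(D)=O(T/k).$$
Finally, the definition of $\sigma$ and \eqref{errors} give
$$S=\sigma\zeta+\Big(\beta-\frac12\Big)(\zeta-1)+\beta-\Psi=\sigma\zeta+\beta-\Psi+O\Big(\frac{T+\theta}{\sqrt k}\Big).$$
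Altogether, for large $k$,
\begin{equation}\label{final}
S-\sigma g(u)g(v)Q-\eta W\ge\frac{\eta^2}2T-\theta+\beta-\Psi.
\end{equation}

Let $L$ be the set that Lemma \ref{lemround} assigns to $u$. Each $c_i$ lies between $u_i$ and $v_i$, so $\|c-u\|^2\le R$. Hence $\|c-\one_L\|^2=O(T+\theta)$.

In the general case the triangle inequality gives
$$\Psi\le\psi_{\lceil k\rceil}+\|c-\one_L\|\le\beta-C_0+O\big(\sqrt{T+1}\big).$$
So the right-hand side of \eqref{final} is non-negative for all $T\ge0$, provided that $C_0$ is a large enough absolute constant.

In the exact case Lemma \ref{lemlocal} gives $\Psi\le\beta+O(\gamma_kT)$. For large $k$ the right-hand side of \eqref{final} is then at least $\eta^2T/4$. This proves \eqref{pointwise}, and equality forces $T=0$, so that $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twrbound}]
Write $\bar\Delta=\E\Delta(u)$. We have $\big(\E[g(u)p(u)]\big)^2\ge(1-\frac\eta2\bar\Delta)_+^2\ge1-\eta\bar\Delta$. Taking expectations in \eqref{pointwise} and using Lemma \ref{lemaverage} and $\sigma\le k/2$, we obtain
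$$\E S\ge\frac\sigma n(1-\eta\bar\Delta)+\frac{\eta k}n\bar\Delta-2\eta V\ge\frac\sigma n+\frac{\eta k}{2n}\bar\Delta-2\eta V.$$
Now $\E\Psi=\frac12+\frac12\E Z-\E S$ and $\E Z=\frac{k^2}n+V$. Moreover,
$$\frac12+\frac{k^2}{2n}-\frac\sigma n=\frac{k(k-1)+\beta}n.$$
It follows that
$$\frac{k(k-1)+\beta}{k^2}\,\E Z-\E\Psi\ge\Big(\frac{k(k-1)+\beta}{k^2}-\frac12-2\eta\Big)V+\frac{\eta k}{2n}\bar\Delta\ge0.$$
This proves \eqref{mainineq}.

Suppose that equality holds in the exact case. Then $\bar\Delta=0$, so $\nu$ is concentrated on indicators of $k$-element sets, on which $g=1$. Let $\mathcal L$ be the family of those sets that have positive mass. Equality must hold in \eqref{pointwise} for every pair of them, so distinct members of $\mathcal L$ meet in exactly one point.

Equality must also hold in \eqref{avQ}. The numbers $\E[u_iu_j]$, $i\ne j$, are therefore equal. Their sum is $k(k-1)$, so each of them is $1/n$. Thus every pair of points lies in a member of $\mathcal L$. This member is unique, and its mass is $1/n$. Hence $\mathcal L$ is a projective plane of order $k-1$ and $\nu$ is uniform.
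\end{proof}

\section{Characterization of lattices with the maximal projection constant}\label{secchar}

We use a standard description of the projection constant. It combines the trace duality between the $\ell_\infty$-factorization norm and the $1$-summing norm with the Pietsch domination theorem (see \cite{garlinggordon,tomczak}). The number $\lambda(X)$ is the maximum of $|\tr A|$ over all operators $A:X\to X$ for which there is a probability measure $\mu$ on the dual unit ball $B_{X^*}$ with
\begin{equation}\label{pietsch}
\|Ax\|_X\le\int|f(x)|\,d\mu(f)\qquad\text{for all }x\in X.
\end{equation}
We identify $X^*$ with $\K^n$ through $f(x)=\sum_if_ix_i$.

Given a projective plane $\mathcal L$ of order $q$, denote the left-hand and right-hand sides of \eqref{sandwich} by $\|x\|_0$ and $\|x\|_1$. Both are $1$-unconditional norms.

\begin{lem}\label{lemlower}
For every projective plane of order $q\ge2$ we have $\|x\|_0\le\|x\|_1$. Every space $X$ whose norm lies between these two norms satisfies $\lambda(X)\ge\Lambda_\K(q)$.
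\end{lem}

\begin{proof}
Fix a line $L$. Each other line $L'$ meets $L$ in one point $i$, and $\psi(\one_{L'}x)\ge|x_i|$. Each $i\in L$ arises in this way from $q$ lines. Averaging over the permutations of $L$ and using convexity, we also get
$$\psi(\one_Lx)\ge\frac{\psi_{q+1}}{q+1}\sum_{i\in L}|x_i|.$$
Adding these inequalities gives $\sum_{i\in L}|x_i|\le\|x\|_1$.

For the second claim, let $\mu$ be the distribution of the functional $(\eps_i)_{i=1}^n\one_L$, where $L$ is a uniformly random line. The bound $\|x\|_0\le\|x\|_X$ shows that $\mu$ is supported on $B_{X^*}$. The bound $\|x\|_X\le\|x\|_1$ is \eqref{pietsch} for the operator $\frac1n\Lambda_\K(q)\id$, whose trace is $\Lambda_\K(q)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{twrasym} and \ref{twrmain}]
Let $X=(\K^n,\|\cdot\|_X)$ be a lattice whose canonical basis is $1$-unconditional. Suppose that $n=k^2-k+1$ with $k\ge k_0$. In either case of Section \ref{secbound} put
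$$\Lambda=k-1+\frac\beta k.$$
We first show that $\lambda(X)\le\Lambda$.

Choose $A$ and $\mu$ satisfying \eqref{pietsch} with $|\tr A|=\lambda(X)$. Averaging the conjugates of $A$ by diagonal unimodular matrices gives the diagonal part of $A$. Let $\alpha_i=|A_{ii}|$, and replace $\mu$ by its image under $f\mapsto(|f_i|)_i$. Then $\mu$ is supported on $B_{X^*}\cap\R^n_+$, and
\begin{equation}\label{diagonal}
\lambda(X)\le\sum_i\alpha_i,\qquad\|\alpha x\|_X\le\int\psi(fx)\,d\mu(f)\quad\text{for all }x\in X.
\end{equation}

Let $\rho_i=(\int f_i^2\,d\mu)^{1/2}$. If $\rho_i=0$, then \eqref{diagonal} for the $i$-th basis vector gives $\alpha_i=0$. Define $a=a(f)\in\R_+^n$ by $a_i=f_i/\rho_i$, where quotients with $\rho_i=0$ are read as $0$. Then $\int a_i^2\,d\mu\le1$. For $f$ in the support of $\mu$, we apply \eqref{diagonal} to the vector with coordinates $x_i=f_i/\rho_i^2$ and get
$$\sum_i\alpha_ia_i(f)^2=f(\alpha x)\le\|\alpha x\|_X\le\int\psi\big(a(f)a(f')\big)\,d\mu(f').$$
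Integration in $f$ yields
\begin{equation}\label{energy}
\sum_i\alpha_i\le\iint\psi\big(a(f)a(f')\big)\,d\mu(f)\,d\mu(f').
\end{equation}

Put $b=\int\|a\|\,d\mu$, which is positive. Let $\nu$ be the image of the probability measure $b^{-1}\|a\|\,d\mu$ under the map
$$f\mapsto\frac{k\,a(f)^2}{\|a(f)\|^2}\in\Sigma.$$
By homogeneity, the right-hand side of \eqref{energy} equals $\frac{b^2}k\E\Psi$. Also $\E u_i=\frac kb\int\frac{a_i^2}{\|a\|}\,d\mu$, with all such integrals taken over $\{a\ne0\}$. Theorem \ref{twrbound} and the Cauchy--Schwarz inequality now give
\begin{equation}\label{chain}
\begin{split}
\lambda(X)\le\sum_i\alpha_i&\le\frac{\Lambda b^2}{k^2}\,\E Z=\Lambda\sum_i\Big(\int\frac{a_i^2}{\|a\|}\,d\mu\Big)^2\\
&\le\Lambda\sum_i\int a_i^2\,d\mu\int\frac{a_i^2}{\|a\|^2}\,d\mu\le\Lambda\,\mu(\{a\ne0\})\le\Lambda.
\end{split}
\end{equation}

Since $k=\sqrt n+\frac12+O(n^{-1/2})$, the estimate \eqref{clt} shows that
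$$k-1+\frac{\psi_{\lceil k\rceil}+O(1)}k=\sqrt n-\frac12+\kappa_\K n^{-1/4}+O(n^{-1/2}).$$
The general case of \eqref{chain} therefore gives the upper bound in Theorem \ref{twrasym} for large $n$. The remaining finitely many dimensions are absorbed by the error term. The second assertion of Theorem \ref{twrasym} follows from Lemma \ref{lemlower}.

We turn to Theorem \ref{twrmain}. We are in the exact case with $k=q+1$ and $\Lambda=\Lambda_\K(q)$, so \eqref{chain} is the required bound. By Lemma \ref{lemlower}, the condition \eqref{sandwich} is sufficient for equality.

Conversely, assume that $\lambda(X)=\Lambda$. Then equality holds throughout \eqref{chain}. By Theorem \ref{twrbound}, $\nu$ is uniform on the lines of a projective plane $\mathcal L$. In particular all $\rho_i$ are positive. We also have $a\ne0$ almost everywhere.

Equality in the Cauchy--Schwarz inequality means that, for each $i$, the function $\|a\|$ is almost everywhere constant on $\{a_i\ne0\}$. Any two lines have a common point, so $\|a\|$ is almost everywhere constant. Since $\int\|a\|^2\,d\mu=n$, its value is $\sqrt n$. Hence $\mu$ is uniform on the $n$ functionals $\sqrt{n/k}\,\rho\,\one_L$, $L\in\mathcal L$.

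We rescale the basis vectors so that these functionals become $\one_L$. They belong to $B_{X^*}$, so unconditionality gives $\|x\|_0\le\|x\|_X$. The inequality in \eqref{diagonal} becomes
\begin{equation}\label{almost}
\|\alpha x\|_X\le\frac1n\sum_{L\in\mathcal L}\psi(\one_Lx).
\end{equation}
Taking for $x$ the indicator of a line $L$, we get
$$\sum_{i\in L}\alpha_i\le\frac{n-1+\psi_k}n=\frac{k\Lambda}n.$$
The sum of these inequalities over all lines is the equality $k\sum_i\alpha_i=k\Lambda$, so each of them is an equality. Adding those for the $k$ lines through a point $i$ gives $(k-1)\alpha_i+\Lambda=k^2\Lambda/n$, that is, $\alpha_i=\Lambda/n$. Now \eqref{almost} reads $\|x\|_X\le\|x\|_1$, and the proof is complete.
\end{proof}

Corollary \ref{corplanes} follows at once from Theorem \ref{twrmain} and Lemma \ref{lemlower}.

\section{Non-uniqueness and planes of odd order}\label{secuniq}

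Even a single plane produces many extremal lattices.

\begin{cor}\label{coruniq}
Let $q$ be as in Theorem \ref{twrmain}, and suppose that a projective plane of order $q$ exists. Then there are continuum many pairwise non-isometric lattices of dimension $n=q^2+q+1$ with projection constant $\lat_\K(n)$.
\end{cor}

\begin{proof}
For $t\in[0,1]$ let $X_t$ have the norm $(1-t)\|\cdot\|_0+t\|\cdot\|_1$. By Theorem \ref{twrmain}, all these lattices are extremal. Lemma 5.1 of \cite{kobos} states that such a segment of norms contains continuum many isometry classes whenever its endpoints are not isometric. So it suffices to distinguish $X_0$ from $X_1$.

Choose $q$ lines $L_1,\ldots,L_q$ through a point $P$, and let $y_j=\frac1q\one_{L_j\setminus\{P\}}$. A line that avoids $P$ meets each $L_j$ once, so $\|\sum_jt_jy_j\|_0=\max_j|t_j|$. Thus $X_0$ contains $\ell_\infty^q$ isometrically.

On the other hand, $X_1$ is a subspace of an $L_1$-space. By Khintchine's inequality, any $q$ unit vectors in such a space have a signed sum of norm at least $\sqrt{q/3}$. This exceeds $1$ for $q\ge4$, so $X_1$ does not contain $\ell_\infty^q$ isometrically.
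\end{proof}

\begin{remark}\label{remodd}
Let $\K=\R$, let $q$ be odd, and suppose that $\mathcal L$ is a plane of order $q$. We show that $\lat_\R(q^2+q+1)>\Lambda_\R(q)$.

Put $r=2^{-q}\binom{q+1}{(q+1)/2}$, so that $\Lambda_\R(q)=q+\frac r2$. Let $\Lambda'$ be the larger root of
$$(\Lambda'-r)\Big(\Lambda'-q+1-\frac{q-1}{2q}\,r\Big)=q,$$
and let $t>0$ be the second factor on the left. Replacing $\Lambda'$ by $q+\frac r2$ turns the left-hand side into $q-\frac{r^2}{4q}$. Hence $\Lambda'>\Lambda_\R(q)$.

The incidence graph of the plane is regular and bipartite, so we can choose distinct points $P_L\in L$, one for each line. Let $w_L$ be obtained from $\one_L$ by replacing the entry at $P_L$ with $t$, and put
$$\|x\|_X=\max_{L\in\mathcal L}\sum_iw_{L,i}|x_i|.$$
Testing $\sum_i\eps_iw_{L,i}|x_i|$ against the sign of $\frac12\eps_{P_L}+\sum_{i\in L}\eps_i$ gives
$$\psi(w_Lx)\ge rt\,|x_{P_L}|+\frac{q-1}{2q}\,r\sum_{i\in L\setminus\{P_L\}}|x_i|.$$
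We add the contributions of the other lines as in Lemma \ref{lemlower}. The coefficient of $|x_{P_L}|$ becomes $q+rt=\Lambda't$, and that of every other point of $L$ becomes $q-1+t+\frac{q-1}{2q}r=\Lambda'$. Thus $\Lambda'\|x\|_X\le\sum_L\psi(w_Lx)$, and \eqref{pietsch} gives $\lambda(X)\ge\Lambda'$.

For $q=1$, with a triangle in place of the plane, this construction gives $\Lambda'=\frac{1+\sqrt5}2=\lambda_\R(3)$. We have not proved that $\Lambda'$ is the maximum for large odd $q$. By Theorem \ref{twrasym}, it is within $O(1/q)$ of the maximum.
\end{remark}

\end{document}
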